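\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{introth}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{intrormk}[introth]{Remark}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\SS{\mathfrak S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The Mukai--Ohashi Enriques surfaces]{Dual bases and the automorphism group of the Mukai--Ohashi Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukai and Ohashi proved that the Enriques quotient of the quartic surface
$(\sum_{i<j}x_ix_j)^2=kx_1x_2x_3x_4$, $k\neq0,4,36$, has automorphism group
$\SS_4\ltimes C_2^{*4}$. We give a short elementary proof, valid for all these $k$
in every characteristic other than two. It rests on the fact that twenty natural
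$(-2)$-classes form two bases which are dual up to a factor $2$. Neither the theory of
hyperbolic reflection groups nor elliptic fibrations are used.
\end{abstract}

\maketitle

Barth and Peters \cite{BP} determined the automorphism group of a very general complex
Enriques surface, while Nikulin \cite{N} and Kondo \cite{K} classified the surfaces for
which this group is finite. Between these extremes, Mukai and Ohashi \cite{MO} found a
one-parameter family whose group is infinite and has a very simple presentation.
Their proof goes through a Coxeter polyhedron with twenty facets in hyperbolic
$9$-space and a classification of all elliptic pencils on the surface.
In this note we replace these by one linear identity and a parity argument.

The ground field is algebraically closed of characteristic different from two.
Write $s_d$ for the elementary symmetric polynomial of degree $d$ in $x_1,\dots,x_4$,
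and let $X$ be the minimal resolution of
\begin{equation}\label{quartic}
\overline X\colon\ \{s_2^2=ks_4\}\subset\P^3,\qquad k\neq0,4,36.
\end{equation}
As we shall check in Section~\ref{curves}, $X$ is a $K3$ surface on which the Cremona
involution $\varepsilon\colon(x_i)\mapsto(1/x_i)$ acts freely, so that $S=X/\varepsilon$
is an Enriques surface. The permutations of the coordinates act on $S$. So does the
covering involution of the projection $\overline X\dashrightarrow\P^2$ from the $i$-th
coordinate point; we call the resulting involution $\sigma_i\in\Aut(S)$ and put
$\F=\langle\sigma_1,\dots,\sigma_4\rangle$. Since $p\sigma_ip^{-1}=\sigma_{p(i)}$ for
$p\in\SS_4$, we have a homomorphism
\begin{equation}\label{hom}
\SS_4\ltimes C_2^{*4}\longrightarrow\Aut(S).
\end{equation}
Our aim is a new proof of the main theorem of \cite{MO}.

\begin{introth}\label{MT}{\rm (= Theorem~\ref{mt})}
For every $k\neq0,4,36$, the homomorphism \eqref{hom} is bijective.
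\end{introth}

On the way we recover \cite[Theorem 3]{MO}.

\begin{introth}\label{RT}{\rm (= Theorem~\ref{rat})}
The group $\F$ has exactly sixteen orbits on the set of smooth rational curves of $S$.
\end{introth}

The proof runs as follows. We realize $X$ as the resolution of an eight-nodal surface in
$(\P^1)^3$. In this model the sixteen curves $E_i,E_{ij},F_{ij}$ are easy to see
(Section~\ref{curves}), and an inspection of orders of vanishing shows that $\sigma_i$ acts
as the reflection in a class $G_i$ (Section~\ref{reflections}). The key point is that the ten
classes $\frac12G_i,\frac12F_{ij}$ form the basis dual to $E_i,E_{ij}$, whence
\begin{equation}\label{key}
2(x,x)=\sum_i(x,G_i)(x,E_i)+\sum_{i<j}(x,F_{ij})(x,E_{ij})
\end{equation}
for every divisor class $x$. We apply \eqref{key} twice in Section~\ref{proofs}. Applied
to a smooth rational curve it gives Theorem~\ref{RT}, and reduction modulo $2$ then shows
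that every automorphism permutes the six curves $E_{ij}$. Applied to the image of
$H=\sum E_i+\sum E_{ij}$ under an automorphism, it gives the surjectivity of \eqref{hom}.

\begin{intrormk}
The identity \eqref{key} shows that a class which is non-negative on all twenty classes has
non-negative square. In \cite{MO} this is obtained by listing the $29$ maximal parabolic
subdiagrams of a Coxeter diagram and applying Vinberg's criterion \cite{V}.
We also do without the classification of elliptic pencils, the characterization of curves
by the fibers containing them, and Dolgachev's theorem on numerically trivial
automorphisms \cite{D}. In particular the table of pencils in \cite[Theorem 2]{MO} is
neither used nor reproved here.
\end{intrormk}

\begin{intrormk}
No result of \cite{MO} is assumed, but several ingredients are borrowed.

(1) The twenty classes, their intersection numbers, the divisor $H$ and the device of
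minimizing the $H$-degree in an $\F$-orbit come from \cite{MO}.

(2) Our model of $X$ is the Ap\'ery--Fermi pencil of Peters and Stienstra \cite{PS}.
Its relation to the quartics \eqref{quartic} is known, see Shimada \cite{Sh}. Festi and
Veniani \cite{FV} describe the sixteen curves on an Enriques quotient of this pencil.

(3) Allcock and Dolgachev \cite{AD} obtain the same group for a family of Hessian type.
They record intersection numbers analogous to \eqref{table} below, but they too rely on
Vinberg's criterion. As in their paper, we determine an involution from its action on
nine curves.

(4) The study of smooth rational curves modulo $2$ goes back to Nikulin \cite{N}; see
\cite{BG} for its use in counting orbits. Corollary~\ref{free} is the classical
ping-pong argument.

What we have not found in the literature is the use of \eqref{key} and the way the proof is
completed in Lemma~\ref{six} and Theorem~\ref{mt}.
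\end{intrormk}

We use only the following standard facts about $K3$ and Enriques surfaces (see \cite{CDL}).
Birational maps between $K3$ surfaces are isomorphisms. Every automorphism of $S$ lifts
to the $K3$ cover $X$. The lattice $L$ of divisors on $S$ modulo numerical equivalence is
non-degenerate of rank $10$. A smooth rational curve on $S$ has self-intersection $-2$;
we call it a $(-2)$-curve and identify it with its class in $L$, which determines it.

\section{Sixteen rational curves}\label{curves}

Fix $\kappa$ with $\kappa^2=k$, so that $\kappa\neq0,\pm2,\pm6$. On the torus $T$ with
coordinates $u_1,u_2,u_3$ put
\[A=u_1+u_2+u_3,\qquad B=u_1^{-1}+u_2^{-1}+u_3^{-1}.\]
Clearing denominators in $A+B=\kappa$, we get a surface $Y\subset(\P^1)^3$ of tridegree
$(2,2,2)$, with affine equation
\begin{equation}\label{Y}
u_1u_2+u_1u_3+u_2u_3+u_1u_2u_3(u_1+u_2+u_3-\kappa)=0.
\end{equation}
We regard $(\P^1)^3$ as a cube. Its \emph{vertices} are the eight points of
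$\{0,\infty\}^3$, and its \emph{edges} are the twelve lines on which two coordinates are
$0$ or $\infty$. The surface $Y$ is invariant under the symmetries of the cube, that is,
under permutations of the $u_a$ and the inversions $u_a\mapsto u_a^{-1}$.
Let $\varepsilon$ be the antipodal map $(u_a)\mapsto(u_a^{-1})$.

\begin{lem}\label{model}
The complement $Y\setminus T$ is the union of the twelve edges. The singular points of $Y$
are the eight vertices, and they are ordinary nodes. The involution $\varepsilon$ has no
fixed point on $Y$.
\end{lem}
\begin{proof}
By symmetry it suffices to work in the chart \eqref{Y}. The plane $u_1=0$ cuts out the
reduced curve $u_2u_3=0$, so $Y$ is smooth along it away from the origin. At the origin the
tangent cone $u_1u_2+u_1u_3+u_2u_3$ is non-degenerate. A singular point in $T$ satisfies
$1-u_a^{-2}=0$ for all $a$, so it is one of the points $(\pm1,\pm1,\pm1)$. These are also
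the fixed points of $\varepsilon$. They are not on $Y$, since $A+B$ takes the values
$\pm2,\pm6$ there.
\end{proof}

Thus $Y$ is an irreducible nodal anticanonical surface in $(\P^1)^3$. Its minimal
resolution is a $K3$ surface, on which $\varepsilon$ acts freely. To identify it with $X$, put
\begin{equation}\label{change}
(x_1:x_2:x_3:x_4)=(u_1:u_2:u_3:u_1u_2u_3).
\end{equation}
Then $s_2=u_1u_2u_3(A+B)$ and $s_4=(u_1u_2u_3)^2$. Hence \eqref{change} is an isomorphism
from $Y\cap T$ to $\overline X\cap\{s_4\neq0\}$, with inverse $u_a=\kappa x_ax_4/s_2$, and
it matches the two involutions called $\varepsilon$.
A singular point of $\overline X$ on $x_4=0$ satisfies $s_2=x_1x_2x_3=0$ and so is a
coordinate point. Therefore $\overline X$ is a normal quartic, and $-K_X$ is effective by
adjunction. As $X$ is birational to a $K3$ surface, $K_X$ is effective too, hence trivial.
So $X$ is the minimal resolution of $Y$.

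The six functions $u_a^{\pm1}$ are the functions $u_{ij}=\kappa x_ix_j/s_2$, so $\SS_4$
acts by symmetries of the cube. It permutes the four vertices
\[P_i=\{u_{ij}=0\text{ for all }j\neq i\}\]
according to their indices. For instance $P_4=(0,0,0)$ and $P_3=(\infty,\infty,0)$.
The other vertices are the $\varepsilon P_i$, and each edge joins $P_i$ to
$\varepsilon P_j$ for a unique ordered pair $i\neq j$ (Figure~\ref{cube}).

\begin{figure}[ht]
\centering
\begin{picture}(140,100)(-25,-10)
\put(0,0){\line(1,0){60}}\put(0,60){\line(1,0){60}}
\put(0,0){\line(0,1){60}}\put(60,0){\line(0,1){60}}
\put(30,20){\line(1,0){60}}\put(30,80){\line(1,0){60}}
\put(30,20){\line(0,1){60}}\put(90,20){\line(0,1){60}}
\put(0,0){\line(3,2){30}}\put(60,0){\line(3,2){30}}
\put(0,60){\line(3,2){30}}\put(60,60){\line(3,2){30}}
\put(0,0){\circle*{5}}\put(60,0){\circle*{5}}
\put(0,60){\circle*{5}}\put(60,60){\circle*{5}}
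\put(30,20){\circle*{5}}\put(90,20){\circle*{5}}
\put(30,80){\circle*{5}}\put(90,80){\circle*{5}}
\put(-16,-4){$P_4$}\put(65,-8){$\varepsilon P_1$}
\put(-22,57){$\varepsilon P_3$}\put(64,51){$P_2$}
\put(34,25){$\varepsilon P_2$}\put(95,17){$P_3$}
\put(14,82){$P_1$}\put(95,78){$\varepsilon P_4$}
\end{picture}
\caption{The nodes and edges on $Y$.}
\label{cube}
\end{figure}

By the \emph{boundary curves} of $X$ we mean the eight exceptional conics and the strict
transforms of the twelve edges. Two of them meet only when they come from an incident
vertex and edge, and then transversally in one point. Each is disjoint from its image
under $\varepsilon$, so they map onto ten $(-2)$-curves of $S$. Let $E_i$ be the image of the
conic over $P_i$, and let $E_{ij}=E_{ji}$ be the image of the edge joining $P_i$ to
$\varepsilon P_j$. Then
\begin{equation}\label{ten}
(E_i,E_{ij})=1,\quad\text{and all other pairs of the ten curves are disjoint.}
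\end{equation}

Next choose $\lambda$ with $\lambda+\lambda^{-1}=\kappa$. The curve
$\{(t,-t,\lambda)\mid t\in\P^1\}$ lies on $Y$, and it is disjoint from its image under
$\varepsilon$ because $\lambda\neq\lambda^{-1}$. It meets $Y\setminus T$ only at
$(0,0,\lambda)$ and $(\infty,\infty,\lambda)$, where it crosses the two edges over $E_{34}$
transversally. Its image in $S$ is therefore a $(-2)$-curve $F_{34}$. Moving it by $\SS_4$,
we get for each pair $\{i,j\}$ a $(-2)$-curve $F_{ij}$ such that
\begin{equation}\label{F}
(F_{ij},E_{ij})=2,\quad\text{and $F_{ij}$ misses the other nine of the ten curves.}
\end{equation}
We refer to $E_i,E_{ij},F_{ij}$ as \emph{the sixteen curves}.

\begin{lem}\label{rigid}
An automorphism of $S$ which preserves each $E_i$ and each $E_{ij}$ is the identity.
\end{lem}
\begin{proof}
A lift $g\in\Aut(X)$ sends each boundary curve $C$ to $C$ or $\varepsilon C$. Replacing $g$
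by $\varepsilon g$ if necessary, we may assume that it preserves one of them. If $gC=C$ and
$C'$ is a boundary curve meeting $C$, then $gC'=C'$, because $\varepsilon C'$ misses $C$.
By connectedness $g$ preserves every boundary curve.

The divisor of $u_a$ is supported on the boundary curves, so $g^*u_a=c_au_a$ for constants
$c_a$. The substitution $u_a\mapsto c_au_a$ then preserves $Y$, and so multiplies the
Laurent polynomial $A+B-\kappa$ by a scalar. This scalar is $1$, since the constant term
$-\kappa\neq0$ is unchanged. Hence all $c_a=1$ and $g=\mathrm{id}$.
\end{proof}

\section{Dual bases and reflections}\label{reflections}

Define classes in $L$ by
\[H=\sum_iE_i+\sum_{i<j}E_{ij},\qquad G_i=H-2E_i-\sum_{j\neq i}E_{ij}.\]
From \eqref{ten} and \eqref{F} we read off the following intersection numbers.
\begin{equation}\label{table}
\begin{array}{c|cc}
 & E_m & E_{mn}\\ \hline
G_i & 2\delta_{im} & 0\\
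F_{ij} & 0 & 2\delta_{\{i,j\},\{m,n\}}\\
H & 1 & 0
\end{array}
\end{equation}
In particular the effective divisor $H$ is non-negative on its components, hence nef.
The definitions and the table also give
\begin{equation}\label{numbers}
\begin{gathered}
\textstyle\sum_iG_i=2H,\qquad (H,H)=4,\qquad (H,G_i)=(H,F_{ij})=2,\\
(G_i,G_i)=-2,\qquad (G_i,G_j)=2\quad(i\neq j).
\end{gathered}
\end{equation}

\begin{prop}\label{dual}
The ten curves $E_i,E_{ij}$ form a basis of $L\otimes\Q$, and \eqref{key} holds for all
$x\in L$.
\end{prop}
\begin{proof}
The first two rows of \eqref{table} show that the ten curves are linearly independent,
hence a basis, and that $\frac12G_i,\frac12F_{ij}$ is the dual basis. Thus
\[2x=\sum_i(x,G_i)E_i+\sum_{i<j}(x,F_{ij})E_{ij}.\]
Intersecting with $x$ gives \eqref{key}.
\end{proof}

We turn to the involutions. By \eqref{change}, the projection from $(0:0:0:1)$ is the map
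$u\mapsto(u_1:u_2:u_3)$. For a general point $u\in Y$, the point $tu$ lies on $Y$ exactly
when $tA+B/t=A+B$, that is, when $t=1$ or $t=B/A$. So the covering involution is
\[\tilde\sigma\colon u\longmapsto(B/A)\,u.\]
It is biregular on $X$. It commutes with the permutations of the $u_a$, and also with
$\varepsilon$, which exchanges $A$ and $B$. The induced involution of $S$ is $\sigma_4$.

\begin{prop}\label{refl}
For all $x\in L$ we have $\sigma_i(x)=x+(x,G_i)G_i$. In particular $\F$ preserves each curve
$E_{ij}$.
\end{prop}
\begin{proof}
By symmetry let $i=4$. For an irreducible curve $C\subset X$ put
\[\nu(C)=(\ord_Cu_1,\ \ord_Cu_2,\ \ord_Cu_3).\]
This vector is zero unless $C$ is a boundary curve. On the conic over the origin every
non-zero linear form in the $u_a$ has order one, so $\nu=(1,1,1)$. On the edge $u_1=u_2=0$
we have $\nu=(1,1,0)$ by \eqref{Y}. By symmetry, $\nu$ maps the boundary curves bijectively
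to the vertices and the edge midpoints of $[-1,1]^3$. In particular a non-zero value of
$\nu$ determines the curve. The formula for $\tilde\sigma$ gives
\[\nu(\tilde\sigma C)=\nu(C)+\ord_C(B/A)\cdot(1,1,1),\qquad B/A=\kappa/A-1.\]
Up to $\varepsilon$ and permutations of the $u_a$, there are three cases for a boundary
curve $C$.
\begin{itemize}
\item If $\nu(C)=(1,1,-1)$ or $(1,0,-1)$, then $A$ has a pole along $C$ and $B/A$ restricts
to $-1$. Hence $\tilde\sigma C=C$.
\item If $\nu(C)=(1,1,0)$, then $B/A$ restricts to the non-zero function $\kappa/u_3-1$.
Again $\tilde\sigma C=C$.
\item If $\nu(C)=(1,1,1)$, then $\ord_CA=1$, and $\ord_C(B/A)=-1$ because $\kappa\neq0$.
Hence $\nu(\tilde\sigma C)=0$, and $\tilde\sigma C$ is not a boundary curve.
\end{itemize}
Thus $\sigma_4$ moves $E_4$ and preserves the other nine curves of the basis. By
\eqref{table} these nine span the hyperplane $G_4^\perp$ of $L\otimes\Q$. Since
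$(G_4,G_4)=-2$, the only non-trivial isometry fixing this hyperplane pointwise is
$x\mapsto x+(x,G_4)G_4$.
\end{proof}

\begin{cor}\label{free}
The homomorphism \eqref{hom} is injective.
\end{cor}
\begin{proof}
Write $g_i=(x,G_i)$ for $x\in L$. By \eqref{numbers}, $\sigma_j$ replaces $g_j$ by $-g_j$,
and $g_i$ by $g_i+2g_j$ for $i\neq j$. So it preserves each sum $g_i+g_j$ with $i\neq j$. Put
\[U_j=\{x\in L\mid g_j<0,\text{ and }g_i+g_j>0\text{ for all }i\neq j\}.\]
If $x=H$, or if $x\in U_m$ with $m\neq j$, then $g_j>0$ and $g_i+g_j>0$ for all $i\neq j$;
hence $\sigma_j(x)\in U_j$. By induction, a non-empty word in the $\sigma_i$ with no two
adjacent letters equal sends $H$ into some $U_j$, and so moves $H$. Since $\SS_4$ fixes $H$,
the kernel of \eqref{hom} lies in $\SS_4$. But $\SS_4$ permutes the $E_i$ faithfully.
\end{proof}

\section{Proof of Theorems \ref{MT} and \ref{RT}}\label{proofs}

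We call $(x,H)$ the \emph{degree} of $x\in L$, and say that $x$ is \emph{reduced} if
$(x,G_i)\geq0$ for all $i$. Effective classes have non-negative degree, and
Proposition~\ref{refl} gives
\begin{equation}\label{degree}
(\sigma_i(x),H)=(x,H)+2(x,G_i).
\end{equation}
Hence the $\F$-orbit of an effective class contains a reduced class, namely any member of
least degree.

\begin{lem}\label{reduced}
A reduced $(-2)$-curve is one of the sixteen curves. The $(-2)$-curves of degree $0$ are
the $E_{ij}$, and those of degree $1$ are the $E_i$.
\end{lem}
\begin{proof}
If a reduced $(-2)$-curve $R$ were different from the sixteen curves, it would meet all of
them non-negatively. For $x=R$ the right side of \eqref{key} would then be non-negative,
whereas the left side is $-4$.

If a $(-2)$-curve $R$ has degree at most $1$, then $2(R,G_i)\geq-1$ by \eqref{degree},
since $\sigma_i(R)$ is effective. So $R$ is reduced and is one of the sixteen curves.
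The degrees of $E_{ij},E_i,F_{ij}$ are $0,1,2$ respectively.
\end{proof}

\begin{thm}\label{rat}
Every $(-2)$-curve on $S$ is $\F$-equivalent to exactly one of the sixteen curves.
\end{thm}
\begin{proof}
Existence follows from Lemma~\ref{reduced}. The six numbers $(R,E_{ij})$ are constant on
the $\F$-orbit of $R$, and by \eqref{ten} and \eqref{F} they distinguish the sixteen curves.
\end{proof}

\begin{lem}\label{six}
The $E_{ij}$ are exactly the $(-2)$-curves which are congruent modulo $2L$ to no other
$(-2)$-curve. Hence every automorphism of $S$ permutes them.
\end{lem}
\begin{proof}
Let $R$ be one of the sixteen curves. Every $(R,G_m)$ is even, by \eqref{table} and because
$G_m$ is an integral combination of the ten curves. So each $\sigma_m$ fixes the class of
$R$ in $L/2L$, and all curves in the orbit $\F R$ are congruent to $R$.

If $R$ is $E_i$ or $F_{ij}$, this orbit contains more than one curve, since $(E_i,G_i)=2$
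and $(F_{ij},G_m)=2$ for $m\neq i,j$. By Theorem~\ref{rat}, every $(-2)$-curve other than
the $E_{ij}$ is therefore congruent to a different $(-2)$-curve.

Conversely, suppose that a curve $R'\in\F R$ is congruent to $E_{ij}$. Then so is $R$, and
$(R,E_i)$ and $(R,E_j)$ are both odd. By \eqref{ten} and \eqref{F} this forces $R=E_{ij}$.
Since $\F$ preserves $E_{ij}$, we get $R'=E_{ij}$.
\end{proof}

\begin{thm}\label{mt}
The homomorphism \eqref{hom} is an isomorphism $\SS_4\ltimes C_2^{*4}\simeq\Aut(S)$.
\end{thm}
\begin{proof}
By Corollary~\ref{free} only surjectivity remains. Let $\tau\in\Aut(S)$. After composing
$\tau$ with an element of $\F$, we may assume that $x=\tau(H)$ is reduced. By
Lemma~\ref{six}, $\tau$ permutes the $E_{ij}$, which by Lemma~\ref{reduced} are the only
$(-2)$-curves of degree $0$. Therefore
\[(x,E_{ij})=(H,\tau^{-1}E_{ij})=0,\qquad a_i:=(x,E_i)=(H,\tau^{-1}E_i)\geq1.\]
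Now \eqref{key} and \eqref{numbers} give
\[8=2(x,x)=\sum_ia_i\,(x,G_i)\ \geq\ \sum_i(x,G_i)=2(x,H)=2\sum_ia_i.\]
Hence every $a_i$ equals $1$. In other words the curves $\tau^{-1}E_i$ have degree $1$, so
$\tau$ permutes the $E_i$ by Lemma~\ref{reduced}.

After composing $\tau$ with an element of $\SS_4$, we may assume that it preserves each
$E_i$. It then preserves each $E_{ij}$, the only one of the six curves that meets both $E_i$
and $E_j$. By Lemma~\ref{rigid}, $\tau$ is the identity.
\end{proof}

\end{document}
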